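# A short proof that the three notions of computable t.d.l.c. group agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov and Nies defined computable presentations of totally disconnected locally compact groups in three ways and proved them uniformly equivalent. We give a short, self-contained proof, using one compactness lemma and the orbit–stabilizer theorem. The same lemma gives a direct proof, without duality, of their theorem on quotient groups.

## 1. Introduction

All groups are Hausdorff and second countable, and "t.d.l.c." means totally disconnected and locally compact. Melnikov and Nies [MN] present such a group by operations on the paths of a tree (type B), by its meet groupoid of compact open cosets (type M), or as a closed group of permutations of $\mathbb N$ (type S). Section 2 recalls the definitions. Their main theorem is the following.

**Theorem** ([MN, Theorems 5.1 and 7.6]). *A t.d.l.c. group with a computable presentation of one of the types B, M, S has computable presentations of all three types. Each can be obtained from any other by an algorithm.*

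**Previous work.** A lecture-note account of the theory appears in [LB22]. Melnikov and Ng [MNg] added a fourth equivalent notion, defined by metrics, which we do not treat. I know of no independent proof of the Theorem, so I compare with the shortest route through [MN]. This is the cycle S ⇒ B ⇒ M ⇒ S, whose first step is immediate.

**What is new.** The statement is unchanged. Both substantial steps get simpler proofs.

* **B ⇒ M.** In [MN], four lemmas (2.6, 6.7, 6.8, 7.5) lead to a test for inclusions $AB\subseteq C$ between compact open sets. The cosets are then enumerated and re-indexed, and their products are recovered indirectly. We use one lemma that allows group elements as parameters, so that quantifiers can be nested. Each ingredient of the meet groupoid is then decided by writing down its definition.

* **M ⇒ S.** In [MN], an auxiliary group of permutations preserving part of the groupoid structure is defined. It is identified with $G$ by a filter argument and the open mapping theorem, and its tree is bounded by a three-stage search through cosets (Definition 5.2, Claim 5.3, Lemma 5.5, Claim 5.6). We need neither the auxiliary group nor the open mapping theorem, and the bound is one orbit count.

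Section 3 contains the whole proof. Section 4, which is not needed for it, recovers two further results of [MN]: the conversions are mutually inverse up to computable isomorphism, and quotients by computable closed normal subgroups are computable. In [MN] the quotient theorem uses the full duality and three further lemmas. Here it follows from choosing leftmost paths.

**Credit.** The action on cosets by left translation, and the intersection test for extending a finite map, come from [MN, Claim 5.4]. Our lemma is the classical principle of exhaustive search over a compact space, which goes back to Brouwer's fan theorem; see Escardó [E]. A related argument enumerates the open normal subgroups of a profinite group in [LB16, Theorem 18.8]. The description of cosets by the operation $xy^{-1}z$ is due to Prüfer and Baer [B]. Selecting leftmost paths is a standard device of descriptive set theory [K].

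The only non-elementary result we use is van Dantzig's theorem [vD]: *in a t.d.l.c. group, the compact open subgroups form a neighbourhood base at the identity.*

## 2. Definitions

The definitions are those of [MN].

A *tree* is a nonempty set $T$ of finite strings of natural numbers that is closed under prefixes. Write $[T]\subseteq\mathbb N^{\mathbb N}$ for its space of infinite paths, and $[\sigma]$ for the *cone* of paths of $T$ extending $\sigma$. For nonempty $X\subseteq\mathbb N^{\mathbb N}$, let $\operatorname{Tree}(X)$ be the tree of finite prefixes of members of $X$. It has no leaves, and its set of paths is the closure of $X$.

A tree $T$ is *computably locally compact* (c.l.c.) if it is decidable, has no leaves, and there are $k\in\mathbb N$ and a computable $H\colon\mathbb N^k\times\mathbb N\to\mathbb N$ such that
$$\rho(i)\le H(\rho{\restriction}k,\,i)\qquad\text{whenever }\rho\in T,\ |\rho|>k,\ i<|\rho|.$$
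For a node $\sigma$ of length at least $k$, we can then list the finitely many extensions of $\sigma$ in $T$ of any given length, and $[\sigma]$ is compact.

**Type B.** A presentation of $G$ is a topological group isomorphic to $G$ whose underlying space is $[T]$, for a c.l.c. tree $T$, and whose multiplication and inversion are computable. That is, a Turing machine with the arguments as oracles computes any requested entry of the result.

**Type S.** Let $S_\infty$ be the group of permutations of $\mathbb N$, with the topology of pointwise convergence. The *name* of $p\in S_\infty$ is
$$\hat p=\bigl(p(0),\,p^{-1}(0),\,p(1),\,p^{-1}(1),\dots\bigr).$$
Naming is a homeomorphism of $S_\infty$ onto the closed set of sequences $f$ satisfying $f(2n)=m\Leftrightarrow f(2m+1)=n$ for all $n,m$. A presentation of $G$ is a closed subgroup $C\le S_\infty$, topologically isomorphic to $G$, such that $\operatorname{Tree}(\{\hat p:p\in C\})$ is c.l.c.

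**Type M.** By a *coset* we always mean a coset of a compact open subgroup. A coset $A=aV$ is a left coset of $A^{-1}A=V$ and a right coset of $AA^{-1}=aVa^{-1}$. The *meet groupoid* $\mathcal W(G)$ consists of all cosets and the distinguished element $\emptyset$. Its operations are intersection, inversion, and the partial product
$$A\cdot B=AB,\qquad\text{defined exactly when }A^{-1}A=BB^{-1}.$$
These operations stay in $\mathcal W(G)$, since $gU\cap gV=g(U\cap V)$, $(aV)^{-1}=Va^{-1}$ and $(aV)(Vb)=aVb$.

A presentation of $G$ is a bijection from a decidable subset of $\mathbb N$ onto $\mathcal W(G)$ under which the three operations are computable, the domain of the product is decidable, and the index $|U:U\cap V|$ is a computable function of the subgroups $U,V$. This is called a *Haar computable copy* in [MN].

A presentation of any type is given to an algorithm by the programs in its definition, together with $k$ or the number that denotes $\emptyset$.

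## 3. Proof of the Theorem

### S ⇒ B

The names of the elements of $C$ form a closed set, so they are exactly the paths of the given c.l.c. tree. The names of $p^{-1}$ and $pq$ can be read off from those of $p$ and $q$, because $(pq)^{-1}=q^{-1}p^{-1}$. So a presentation of type S is already one of type B.

### B ⇒ M

Let $G=[T]$. A *code* is a finite set of nodes of length at least $k$, written as a natural number. It denotes the union of the corresponding cones. The set of codes is decidable, and the sets they denote are exactly the compact open subsets of $G$.

Call a relation between paths and numbers *decidable* if some machine, given the paths as oracles, always halts with the truth value. For example, $xy^{-1}z\in K$ is a decidable relation of $x,y,z\in G$ and a code for $K$.

**Lemma.** *If $P(x,\bar y)$ is decidable, then $\exists x\in K\ P(x,\bar y)$ and $\forall x\in K\ P(x,\bar y)$ are decidable relations of $\bar y$ and a code for $K$. Their machines can be computed from the machine for $P$. The tuple $\bar y$ may contain both paths and numbers.*

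*Proof.* It suffices to treat $\exists$ and a single compact cone $K=[\sigma]$. Fix $\bar y$. At stage $n\ge|\sigma|$, list the nodes $\tau$ of length $n$ extending $\sigma$. For each, run the machine for $P$ for $n$ steps with $\tau$ in place of $x$, abandoning the run if it asks for an entry beyond $\tau$.

The sets $\{x\in K:\text{the run on }x{\restriction}n\text{ halts}\}$ are open, increase with $n$, and cover $K$. By compactness, one of them equals $K$. Since every node extends to a path, all runs halt at that stage, and $\exists x\in K\ P(x,\bar y)$ holds exactly when one of them accepts. ∎

By repeated use of the Lemma, the following statements about compact open sets $A,B,C$, compact open subgroups $U,V$ and integers $r\ge1$ are decidable from their codes.

$$
\begin{aligned}
A=B\cap C&\iff \forall x\in A\cup B\ \ \bigl(x\in A\leftrightarrow(x\in B\wedge x\in C)\bigr),\\
A=B^{-1}&\iff (\forall x\in A\ \ x^{-1}\in B)\wedge(\forall y\in B\ \ y^{-1}\in A),\\
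A=BC&\iff (\forall y\in B\ \forall z\in C\ \ yz\in A)\wedge(\forall x\in A\ \exists y\in B\ \ y^{-1}x\in C),\\
A\in\mathcal W(G)&\iff \forall x,y,z\in A\ \ xy^{-1}z\in A,\\
|U:U\cap V|\le r&\iff \exists u_1,\dots,u_r\in U\ \forall u\in U\ \textstyle\bigvee_{i=1}^r u_i^{-1}u\in V.
\end{aligned}
$$

Only the fourth line needs comment. Cosets and $\emptyset$ satisfy its right side. Conversely, suppose the right side holds and $a\in A$. Then the compact open set $a^{-1}A$ is a subgroup, since for $y,z\in A$ we have
$$(a^{-1}y)^{-1}(a^{-1}z)=a^{-1}(ay^{-1}z)\in a^{-1}A.$$

Represent each member of $\mathcal W(G)$ by its least code. These codes form a decidable set, by the fourth line and the first line with $C=B$.

Intersections, inverses and products of compact open sets are compact open, so the first three lines let us find their least codes by search. In particular we can test whether $A^{-1}A=BB^{-1}$. The index $|U:U\cap V|$ is finite by compactness, and we find it by trying $r=1,2,\dots$ in the last line. This is a presentation of type M.

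### M ⇒ S

Let $G$ act on the pairs $(A,i)$, with $A$ a coset and $i\in\mathbb N$, by $g*(A,i)=(gA,i)$. The pairs form an infinite decidable set, which we identify computably with $\mathbb N$. (The second coordinate only ensures that the set is infinite when $G$ is finite.) Write $\hat g$ for the name of the permutation induced by $g$, and put
$$T=\operatorname{Tree}(\{\hat g:g\in G\}).$$

For $n=(A,i)$ and $m=(B,j)$, let $E(n,m)=\{g\in G:g*n=m\}$. Then
$$
E(n,m)=\begin{cases}B\cdot A^{-1}&\text{if $i=j$ and this product is defined,}\\ \emptyset&\text{otherwise.}\end{cases}
$$
Indeed, the product is defined exactly when $A$ and $B$ are left cosets of the same subgroup. This is necessary for $gA=B$. If it holds, say $A=aV$ and $B=bV$, then $gA=B$ means $g\in bVa^{-1}=BA^{-1}$. So $E(n,m)$ is a member of $\mathcal W(G)$ computable from $n$ and $m$.

**The tree is decidable.** For a nonempty string $\sigma$, the set of $g$ whose name extends $\sigma$ is
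$$X_\sigma=\bigcap_{2n<|\sigma|}E\bigl(n,\sigma(2n)\bigr)\ \cap\bigcap_{2n+1<|\sigma|}E\bigl(\sigma(2n+1),n\bigr).$$
We can compute this member of $\mathcal W(G)$, and $\sigma\in T$ exactly when $X_\sigma\ne\emptyset$.

**The tree is computably bounded.** Let $X=hV$ be a coset, so that $V=X^{-1}\cdot X$. The stabilizer of $n$ is $E(n,n)$, so the orbit–stabilizer theorem gives
$$|X*n|=|V*n|=|V:V\cap E(n,n)|.$$
We can compute this number. Also, $m\in X*n$ exactly when $X\cap E(n,m)\neq\emptyset$. Hence we can list the finite set $X*n$, by testing $m=0,1,2,\dots$ until all its members have appeared.

If $\hat g(0)=a$, then $g$ lies in $X=E(0,a)$. Thus $T$ is c.l.c. with $k=1$ and
$$H(a,2n)=\max(X*n),\qquad H(a,2n+1)=\max(X^{-1}*n),$$
where both values are $0$ if $X=\emptyset$.

**The map $g\mapsto\hat g$ is a homeomorphism onto $[T]$.** It is continuous because each $X_\sigma$ is open. Every coset $A$ is the preimage of an open set, namely
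$$A=\{g:\hat g(2n)=m\}\qquad\text{for }n=(A^{-1}A,0),\ m=(A,0).\tag{1}$$
By van Dantzig's theorem the cosets form a base of the Hausdorff space $G$. So the map is injective and is a homeomorphism onto its image. Finally, if $f\in[T]$, then the nonempty compact sets $X_{f\restriction1}\supseteq X_{f\restriction2}\supseteq\cdots$ have a common point $g$, and $\hat g=f$.

The action therefore identifies $G$ with a closed subgroup of $S_\infty$ whose tree is the c.l.c. tree $T$. This is a presentation of type S.

Each of the three constructions builds its programs from the given ones, so all conversions are algorithmic. The Theorem is proved. ∎

## 4. Two consequences

We use one more instance of the Lemma. In a presentation of type B, the relation
$$gA=B\iff(\forall x\in A\ \ gx\in B)\wedge(\forall y\in B\ \ g^{-1}y\in A)$$
is decidable. Searching for $B$ gives the following.

> **(†)** From an oracle for $g$ and a code for a compact open set $A$, we can compute the least code for $gA$.

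The first consequence is the computable duality; compare [MN, Theorem 8.2 and Remark 10.5].

**Proposition 1.**

*(a) Convert a presentation of type B to type M and then to type S. The isomorphism $g\mapsto\hat g$ and its inverse are computable.*

*(b) Convert a presentation of type M to type S and then back to type M. The isomorphism $A\mapsto\{\hat g:g\in A\}$ between the two meet groupoids is computable.*

*Proof.* (a) By (†), we can compute $g*n$ and $g^{-1}*n$ from $g$ and $n$. So $\hat g$ is computable from $g$.

Conversely, given $\hat g$ and $\ell\ge k$, search for $t\ge1$ and a node $\tau$ of length $\ell$ in the original tree with $X_{\hat g\restriction t}\subseteq[\tau]$. We have codes for both sets, so the inclusion is decidable. The search ends because $\hat g\mapsto g$ is continuous, and then $\tau=g{\restriction}\ell$.

(b) Given a coset $A$, compute $n$ and $m$ as in (1). The nodes $\sigma\in T$ of length $2n+1$ with $\sigma(2n)=m$ all satisfy $\sigma(0)\in A*0$. We can list $A*0$, so using $H$ we can list all these nodes. They form a code for the image of $A$, from which we find its least code. ∎

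The second consequence is the quotient theorem [MN, Theorem 9.9]. Its proof uses only the Lemma and (†), and it also provides computable representatives for the elements of the quotient.

**Proposition 2.** *Let $G=[T]$ be a presentation of type B, and let $N$ be a closed normal subgroup with $\operatorname{Tree}(N)$ decidable. Then one can compute a presentation of $G/N$ of type B. For this presentation, the quotient map is computable and has a computable right inverse as a map of spaces.*

*Proof.* We may assume $k=1$. A bound for $k=0$ also serves for $k=1$, and for $k>1$ we merge the first $k$ entries of each path by a computable bijection $\mathbb N^k\to\mathbb N$.

Given $g\in G$ and a nonempty node $\sigma$, we can decide whether $[\sigma]$ meets $gN$. To do so, compute a code for $g^{-1}[\sigma]$ by (†) and check whether one of its nodes lies in $\operatorname{Tree}(N)$.

Start at the root and repeatedly pass to the least child whose cone meets $gN$. This computes from $g$ a path $s(g)$ that depends only on $gN$. It lies in $gN$ because $gN$ is closed. The map $s$ is computable, hence continuous. Therefore
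$$R=s(G)=\{g:s(g)=g\}$$
is closed and meets each set $gN$ exactly once.

The bijection $G/N\to R$ induced by $s$ is continuous. Its inverse is the restriction of the quotient map, so it is a homeomorphism. It turns the operations of $G/N$ into the computable operations $s(xy)$ and $s(x^{-1})$ on $R$. The quotient map becomes $s$, with the inclusion $R\subseteq G$ as a right inverse.

It remains to check that $\operatorname{Tree}(R)$ is c.l.c. It has no leaves and inherits the bound $H$ from $T$. A nonempty node $\sigma\in T$ belongs to it exactly when $\exists x\in[\sigma]\ \ s(x)\in[\sigma]$, and this is decidable by the Lemma. ∎
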